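\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Hess}{\operatorname{Hess}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Integrable systems with few periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the ``$n$ or infinity'' conjecture for Reeb flows, and the Hofer--Zehnder and Chance--McDuff conjectures for Hamiltonian diffeomorphisms, in the class of real analytic integrable systems with nondegenerate singularities, in every dimension. These results follow from a rigidity theorem: such a system is generated by a global torus action if it has at least one and at most countably many periodic orbits. No convexity, nonresonance or twist condition is required. As a by-product, we count the closed geodesics of Finsler metrics in this class.
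\end{abstract}

\maketitle

\section{Introduction}

A conservative system with more periodic orbits than its topology forces tends to have infinitely many. The model results are due to Franks \cite{Franks} for area-preserving maps of the 2-sphere, and to Hofer, Wysocki and Zehnder \cite{HWZ} for convex energy surfaces in $\bbR^4$: there are either two or infinitely many periodic orbits. They have led to several conjectures in higher dimensions. The \emph{$n$ or infinity conjecture} says that a convex, or just star-shaped, hypersurface in $\bbR^{2n}$ has exactly $n$ or infinitely many closed characteristics (see, e.g., \cite{WHL,CGG1}). The \emph{Hofer--Zehnder conjecture} \cite{HZ} says that a Hamiltonian diffeomorphism with more fixed points than Arnold's conjecture requires has infinitely many periodic points. The \emph{Chance--McDuff conjecture} says that a closed symplectic manifold on which some Hamiltonian diffeomorphism has finitely many periodic points has a nonzero Gromov--Witten invariant (see \cite{GG}).

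There has been much progress by holomorphic curve methods. The first conjecture is a theorem for $n=2$ \cite{CHHL}. For larger $n$, \c{C}ineli, Ginzburg and G\"urel \cite{CGG1,CGG2} have treated dynamically convex flows under nondegeneracy assumptions. The Hofer--Zehnder conjecture has been proved, in a homological form, under semisimplicity assumptions on the quantum cohomology \cite{Shelukhin,AL} and on toric manifolds \cite{BX}. These results count orbits. They cannot identify the dynamics with a rotation, because there are smooth ergodic systems with the minimal number of periodic orbits \cite{Katok,LRS}.

In this paper we settle the three conjectures for real analytic integrable systems with nondegenerate singularities. We assume neither convexity nor anything about the quantum cohomology or the Floquet multipliers, and the conclusion is stronger than a count: a system with few periodic orbits belongs to a torus action. We are not aware of such a statement in the literature in higher dimensions. (For integrable Reeb flows on 3-manifolds, see \cite{GHS}.) We make no claim about non-integrable systems, and on a general contact manifold we assume that one closed orbit exists.

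Periodic tori in an integrable system are usually found from a twist condition, and there are classical criteria for twist near singular fibers \cite{Knorrer,Zung-FF,DV}. These criteria do not suffice here, since the linearized flow may be resonant or trivial, and a nonconstant frequency map of small rank may miss all rational directions. Our approach is to work with the torus actions that survive near singular orbits \cite{Zung-AL,MZ}. We first move from a given closed orbit to a purely elliptic one, near which the frequencies have to be constant. We then show that constant frequencies propagate through every singular fiber.

Section 2 contains the definitions and the normal forms. In Section 3 we show that a flow with constant frequencies on an open set is part of a global torus action (Theorem \ref{thm:global}). Section 4 contains the rigidity theorem (Theorem \ref{thm:main}) and its consequences for Reeb flows and closed geodesics (Corollary \ref{cor:Reeb}) and for Hamiltonian diffeomorphisms (Corollary \ref{cor:maps}).

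\section{Integrable flows and their singularities}

All manifolds, forms and functions in this paper are real analytic. We treat two kinds of vector fields $R$ on a closed connected manifold $Y$ of dimension $2n-1\ge3$. In both cases $M=Y\times\bbR$, the coordinate on $\bbR$ is $s$, and $f_2,\dots,f_n$ are functions on $Y$.

\smallskip\noindent
(A) $R$ is the Reeb field of a contact form $\alpha$. We put
\begin{equation}
\sigma=d(e^s\alpha),\qquad H=e^s,\qquad F=(e^s,e^sf_2,\dots,e^sf_n).
\end{equation}
(B) $Y$ is the mapping torus of a symplectomorphism $\varphi$ of a closed connected symplectic manifold $(N,\sigma_N)$, with coordinate $t\in\bbR/\bbZ$, and $R=\partial/\partial t$. The $f_j$ are $\varphi$-invariant functions on $N$. We put
\begin{equation}
\sigma=\sigma_N+ds\wedge dt,\qquad H=s,\qquad F=(s,f_2,\dots,f_n).
\end{equation}
In both cases $R$ is the Hamiltonian vector field $X_H$ on $(M,\sigma)$.

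\begin{defn}
The field $R$ (and $\varphi$, in case (B)) is {\bf integrable} with momentum map $F$ if the components of $F$ Poisson commute and are independent almost everywhere. It has {\bf nondegenerate singularities} if at every singular point of $F$ the transversal quadratic parts of those linear combinations of the components which are critical there form a Cartan subalgebra.
\end{defn}

From now on $R$ is integrable with nondegenerate singularities. The non-splitting condition on singular fibers, which is often added to this definition, will not be needed.

The components of $F$ generate an action of $\bbR^n$. We reserve the word {\bf orbit} for this action and call the orbits of $R$ {\bf trajectories}. A {\bf fiber} is a connected component of a level set of $F$. Fibers are compact, and the regular ones are the {\bf Liouville tori}. Translations in $s$ preserve $R$ and permute the fibers.

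\begin{thm}[Normal form \cite{Vey,Ito,MZ}]\label{thm:NF}
Near a point of rank $r$ there are analytic symplectic coordinates in which $F$ is the composition of an analytic local diffeomorphism with a list of functions made of $r$ momenta $p_1,\dots,p_r$ and of {\bf blocks} of three types, in separate variables: \\
i) elliptic, $q=(x^2+y^2)/2$; \\
ii) hyperbolic, $q=xy$; \\
iii) focus-focus, the pair $u+iv=\bar z_1z_2$, where $z_1=x_1+ix_2$ and $z_2=y_1+iy_2$. \\
If the orbit $O$ of the point is compact, then such coordinates exist on a finite cover of a neighborhood of $O$, with $2\pi$-periodic variables conjugate to $p_1,\dots,p_r$.
\end{thm}

Let $O$ be a compact orbit, and let $k$ be the number of its hyperbolic and focus-focus blocks. The $p_i$, the elliptic functions $q$ and the functions $v$ are $n-k$ analytic functions of $F$. Their flows are $2\pi$-periodic near $O$, and hence, by analyticity, on a connected neighborhood of the whole fiber. They generate the action of a torus $T(O)$ of dimension $n-k$.

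In a normal form chart, setting the variables of some blocks equal to zero defines an invariant symplectic submanifold. These submanifolds are the local branches of the closures of the sets of constant rank. They therefore glue into connected, properly immersed symplectic submanifolds, which we call {\bf strata}. In particular $M$ is a stratum. The number of focus-focus blocks which vanish on a stratum $S$ is constant along $S$. We have $S=S_0\times\bbR$, where $S_0$ is a closed contact manifold in case (A), and a mapping torus in case (B).

If $\dim S=2m$, then $F$ maps a neighborhood of each point of $S$ into an $m$-dimensional analytic submanifold of $\bbR^n$, and the germ of this submanifold is locally constant along a fiber of $S$. Taking coordinates on it, we get near each fiber of $S$ an integrable system with $m$ degrees of freedom and nondegenerate singularities. So all the above notions make sense on $S$. When we work on $S$, the letter $F$ denotes these $m$ integrals and $T(O)$ is the torus of this system.

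On a Liouville torus $L$ of a stratum, $R$ is a constant vector field, given by its {\bf frequency} $\omega\in H_1(L;\bbR)$. The frequency depends analytically on $L$ and does not change under translations in $s$. The trajectories on $L$ are closed if and only if the direction of $\omega$ is rational. We say that $R$ is {\bf isochronous} on an open union of Liouville tori if $\omega$ is locally constant there.

\begin{prop}\label{prop:basic}
i) Every nonempty closed union of orbits contains a compact orbit. Every orbit of dimension $1$ is a closed trajectory. \\
ii) If $R$ has at most countably many closed trajectories, then no orbit of dimension at least $2$ contains one. \\
iii) If the direction of $\omega$ is locally constant on an open union of Liouville tori of a stratum, then $R$ is isochronous there.
\end{prop}

\begin{proof}
i) Intersect the set with a fiber that meets it, and take an orbit of minimal dimension $r$ in the intersection. All its limit points have rank $r$. By Theorem \ref{thm:NF}, near such a point the points of rank $r$ in the fiber form a piece of a single orbit. So our orbit is compact. This applies to the closure of any orbit of dimension $1$, because $R$ has no zeros.

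ii) Since the action commutes with $R$, an orbit which contains a closed trajectory is filled with closed trajectories.

iii) In case (B) we have $\langle [dt],\omega\rangle=1$. In case (A), the actions $I=[e^s\alpha|_L]$ satisfy $\langle I,\omega\rangle=H$ and $\langle dI,\omega\rangle=dH$, so $\langle I,d\omega\rangle=0$. In either case, writing $\omega=\lambda\omega_0$ with $\omega_0$ constant, we get $d\lambda=0$.
\end{proof}

\section{Isochronous flows and torus actions}

We will use curve selection, the finiteness of the number of components, and Hardt's triviality theorem for bounded subanalytic sets, see \cite{DM}.

\begin{thm}[Isochrony near a compact orbit]\label{thm:local}
Let $O$ be a compact orbit in a stratum $S$. Let $C\subset S$ be an open subanalytic union of Liouville tori whose closure meets $O$. If $R$ is isochronous on $C$, then near $O$ in $S$ the field $R$ is an infinitesimal generator of $T(O)$.
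\end{thm}

\begin{proof}
Let $\dim S=2m$ and $\dim T(O)=m-k$. Choose an analytic arc $x(t)$ with $x(0)\in O$ and $x(t)\in C$ for small $t>0$, and let $L_t$ be the Liouville torus through $x(t)$. The Hamiltonian fields $X_1,\dots,X_m$ of the integrals identify $H_1(L_t;\bbZ)$ with the period lattice in $\bbR^m$.

Take linearly independent lattice vectors $\lambda_1(t),\dots,\lambda_m(t)$, continuous in $t$, such that the first $m-k$ of them are given by the generating circles of $T(O)$. These first vectors are bounded, being gradients of analytic functions of $F$. We claim that
\begin{equation}\label{eq:estimates}
|\lambda_j(t)|=O\big(\log(1/t)\big),\qquad
|\det(\lambda_1(t),\dots,\lambda_m(t))|\ge c\,\log^k(1/t)
\end{equation}
for some $c>0$.

Let us prove the first estimate. Cover the fiber of $O$ by finitely many normal form polydiscs. For small $t>0$ they cover $L_t$, and by Hardt's theorem the family $(L_t)$ is subanalytically trivial, compatibly with the polydiscs. Hence $\lambda_j(t)$ is represented by a subanalytic family of loops, each cut into a fixed number of arcs, with each arc lying in one polydisc. The vector $\lambda_j(t)$ is the integral over the loop of the coframe on $L_t$ dual to $X_1,\dots,X_m$. In a polydisc, this coframe is a linear combination of the following forms, with coefficients which are bounded and constant on $L_t$:
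\begin{itemize}
\item the differentials of the variables conjugate to the $p_i$;
\item the angle forms of the elliptic blocks, and the forms $d\arg z_1$;
\item the forms $d\log|x|$ of the hyperbolic blocks, and the forms $d\log|z_1|$.
\end{itemize}
The integrals of the first two kinds are bounded, since the arcs of a subanalytic family meet a half-axis in a bounded number of components. For the third kind, let $g$ be the function $xy$ or $\bar z_1z_2$ of the block. It does not vanish on $L_t$, for otherwise $L_t$ would contain a singular point of the polydisc. Its value on $L_t$ is analytic in $t$, so $|g|\ge t^a$ for some $a$. As both factors of $g$ are bounded, $\log|x|$ and $\log|z_1|$ are $O(\log(1/t))$ on the arc. This proves the first estimate.

The determinant in \eqref{eq:estimates} is at least the volume of $L_t$ for the frame $X_1,\dots,X_m$. Up to a bounded factor, we may compute this volume with the Hamiltonian fields of the normal form functions at $O$. In the model neighborhood of $O$, the level component through $x(t)$ is a product of circles of period $2\pi$ and of $k$ intervals, one for each hyperbolic or focus-focus block. Each interval has time length $\log(1/|g|)+O(1)$, and $|g|=O(t)$. This product maps into $L_t$ with bounded multiplicity, which proves the second estimate.

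Now write $R=\sum_j\omega_j\lambda_j(t)$ in $\bbR^m$. The left side is the gradient of $H$ as a function of $F$, so it is bounded. For $j>m-k$, Cramer's rule and \eqref{eq:estimates} give
\begin{equation}
\omega_j=O\big(\log^{k-1}(1/t)\big/\log^k(1/t)\big)\longrightarrow0 .
\end{equation}
But the $\omega_j$ are constant, so $\omega_j=0$ for $j>m-k$. Thus $R$ coincides with a fixed generator of $T(O)$ on an open subset of $C$ near $x(t)$. By analyticity it does so near $O$.
\end{proof}

\begin{thm}[Isochrony is global]\label{thm:global}
If $R$ is isochronous on some nonempty open union of Liouville tori of a stratum $S$, then its flow on $S$ is a dense one-parameter subgroup of an effective analytic torus action on $S$.
\end{thm}

\begin{proof}
Let $\Omega$ be the union of the connected open sets $U\subset S$ on which the flow is a one-parameter subgroup of an analytic torus action. We can always take the torus to be the closure $T_U$ of the flow, acting effectively. The set $\Omega$ is open. It is also a union of orbits, because the $\bbR^n$-action is analytic and commutes with $R$.

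On each Liouville torus, $T_U$ acts by translations. A continuous family of homomorphisms between tori is locally constant, so $R$ is isochronous on the Liouville tori which meet $\Omega$. Conversely, a torus near which $R$ is isochronous lies in $\Omega$, by the existence of action-angle variables. Since $\omega$ is analytic, a connected open union of Liouville tori is either contained in $\Omega$ or disjoint from it. By hypothesis $\Omega\neq\emptyset$.

Suppose that $\Omega\ne S$. Then $\partial\Omega$ contains a compact orbit $O$, by Proposition \ref{prop:basic}. In a small subanalytic neighborhood of the fiber of $O$ which is a union of fibers, the preimage of the set of regular values of $F$ is dense and has finitely many components. One of these components is contained in $\Omega$ and has a point of $O$ in its closure. Theorem \ref{thm:local} then gives $O\subset\Omega$, a contradiction.

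It remains to glue the local actions. If $U\cap U'\neq\emptyset$, then by analyticity both $T_U$ and $T_{U'}$ act effectively on $U\cap U'$. So both are identified with the closure of the flow on $U\cap U'$. These identifications commute with the maps from $\bbR$, which have dense images, so they are compatible with each other. As $S$ is connected, we obtain one action on $S$.
\end{proof}

\begin{remark}
Since the flow is dense in the torus, the action commutes with translations in $s$, and preserves $F$ and every continuous tensor field which is preserved by $R$. In particular it acts on $S_0$, preserving $\alpha$ in case (A), and $\sigma_N$ and $dt$ in case (B).
\end{remark}

\section{Flows with few closed trajectories}

In Subsections 4.1 and 4.2 we assume that $R$ has at most countably many closed trajectories. By Proposition \ref{prop:basic}, they are exactly the orbits of dimension $1$, and no Liouville torus of dimension at least $2$ in any stratum has a frequency of rational direction. At a closed trajectory $O$ the normal form has a single momentum $p$, and $\partial H/\partial p\neq0$. So the level $\{s=0\}$ has an equation
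\begin{equation}\label{eq:K}
p=-K,
\end{equation}
where $K$ is an analytic function of the block functions.

\subsection{Hyperbolic blocks}

\begin{prop}\label{prop:hyp}
A closed trajectory $O$ has no hyperbolic block.
\end{prop}

\begin{proof}
Otherwise, let $S$ be the 4-dimensional stratum through $O$ on which all the other blocks vanish. Its Liouville tori have dimension 2. The direction of their frequency is a continuous function with values in a circle, and is never rational, so it is locally constant. By Proposition \ref{prop:basic} and Theorem \ref{thm:local}, near $O$ in $S$ the field $R$ is a generator of $T(O)$, which has dimension 1. Hence all nearby trajectories in $S$ are closed, a contradiction.
\end{proof}

\subsection{Focus-focus blocks}

Let $O$ be a closed trajectory with a focus-focus block $(u,v)$, and let $S$ be the 6-dimensional stratum through $O$ on which all the other blocks vanish. The twist near a focus-focus point is well understood when the linearized flow is loxodromic \cite{Zung-FF,DV}. The next proof needs no assumption on the linearization.

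\begin{prop}\label{prop:ff}
The flow on $S$ is dense in an action of a 2-dimensional torus.
\end{prop}

\begin{proof}
We work in $S$. Use $z=(u,v)$ as coordinates on the set of values of $F$ on the level $\{s=0\}$, so that $K=K(u,v)$. The torus $T(O)$ is generated by $p$ and $v$. We first compute a third action.

Let $\Phi$ be the fiber of $O$. The points of $\Phi$ which have an elliptic block form an open and closed subset that misses $O$, so there are none. By Proposition \ref{prop:hyp}, the singular set of $\Phi$ therefore consists of finitely many focus-focus closed trajectories and finitely many hyperbolic orbits of dimension 2. The latter are compact, since they cannot accumulate on the former. At each of these orbits $O'$, the flows of $p$ and $v$ are periodic and independent as functions of $F$, so they generate $T(O')$. The quotient $\Phi/T(O)$ is a finite graph whose vertices are these orbits.

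Choose a small open sector $D$ of regular values with vertex at $z=0$. For $z\in D$, let $L_z$ be the Liouville torus which passes near $O$. The circle $L_z/T(O)$ is traversed by the flow of $X_u$, and follows a closed path in the graph which does not depend on $z$ and passes through $O$. Close up this trajectory of $X_u$ inside a $T(O)$-orbit, and let $A$ be the action of the resulting cycle. The differential of $2\pi A$ is the period vector of the cycle.

The parts of the cycle near regular points of $\Phi$ contribute analytic terms to this vector. A passage near a singular orbit contributes $-\Re(\log g\,dg)$ plus analytic terms, where $g$ is the function $xy$ or $\bar z_1z_2$ of its block. This is read off from the normal form, as in \cite{San}. Hence
\begin{equation}\label{eq:action}
2\pi A=A_0-\sum_j\Re(g_j\log g_j),
\end{equation}
where $A_0$ and the $g_j$ are analytic at $z=0$, and $g_j(0)=0$. The passage near $O$ has $g_j=u+iv$. Since $(p,v,\Re g_j)$ are coordinates, and since passage times along $X_u$ are positive, we have $\partial_u\Re g_j>0$ at fixed $(p,v)$. The $s$-translates of $\Phi$ are singular in the same way as $\Phi$, so $g_j$ vanishes on the line $\{z=0\}$ in $(p,u,v)$-space. Thus the linear parts $\ell_j=dg_j(0)$ are unchanged when we restrict to the level \eqref{eq:K}, and
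\begin{equation}\label{eq:positive}
\Re\ell_j(\partial_u)>0 .
\end{equation}

From now on $A$ is a function of $z\in D$, and $A_u\neq0$ if $D$ is small. In the action variables $(p,v,A)$, the frequency is proportional to the conormal vector $(1,\nu_1,\nu_2)$ of the surface $z\mapsto(-K,v,A)$. It is determined by $dK=\nu_1dv+\nu_2dA$, so $\nu_2=K_u/A_u$. Differentiating, we find
\begin{equation}
d\nu_1\otimes dv+d\nu_2\otimes dA=\Hess K-\nu_2\Hess A .
\end{equation}
The map $(\nu_1,\nu_2)$ takes no rational value, so its Jacobian vanishes identically. That is,
\begin{equation}\label{eq:flat}
\det\big(A_u\Hess K-K_u\Hess A\big)\equiv0 .
\end{equation}

We claim that $K_u\equiv0$. Suppose not, and put
\begin{equation}
B=-\sum_j\Re\ell_j,\qquad
Q(z)=-\sum_j\Re\frac{\ell_j\otimes\ell_j}{\ell_j(z)} .
\end{equation}
On a generic ray $z=t\zeta$ in $D$, the function $K_u$ is not identically zero, and \eqref{eq:action} gives
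\begin{equation}
2\pi A_u=a(t)+b(t)\log t,\qquad
2\pi\Hess A=t^{-1}Q(\zeta)+a_1(t)+b_1(t)\log t .
\end{equation}
Here $a,b,a_1,b_1$ are analytic at $t=0$, and $b(0)=B(\partial_u)\ne0$ by \eqref{eq:positive}. Since $\log t$ is transcendental over the field of meromorphic germs, \eqref{eq:flat} remains true when $\log t$ is replaced by the analytic germ $-a(t)/b(t)$. This substitution turns $A_u$ into zero, and leaves
\begin{equation}
K_u^2\det\big(t^{-1}Q(\zeta)+O(1)\big)\equiv0 .
\end{equation}
Therefore $\det Q\equiv0$. But $Q(z)$ is symmetric and $Q(z)(z,\cdot)=B\neq0$, so $Q=B\otimes B/B(z)$. As $B$ is real, the rational function $Q$ has no pole along the complex line where $\ell=u+iv$ vanishes.

On the other hand, the polar part of $Q$ along this line is $-\frac12(\sum\kappa)\,\ell\otimes\ell/\ell(z)$, where the sum runs over the forms among the $\ell_j$ and $\bar\ell_j$ which can be written as $\kappa\ell$. The passage near $O$ provides one such form, and each $\kappa$ has positive real part by \eqref{eq:positive}. This contradiction proves the claim.

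Now $\nu_2=0$ and $\nu_1=K'(v)$. The function $K'$ takes no rational value, so it is constant. By Proposition \ref{prop:basic} and Theorem \ref{thm:global}, the flow on $S$ is dense in a torus action. Near $O$ this torus is contained in $T(O)$, and it is not a circle because the flow is not periodic. So it has dimension 2.
\end{proof}

\begin{prop}\label{prop:move}
There is a closed trajectory with fewer focus-focus blocks than $O$.
\end{prop}

\begin{proof}
Let $T$ be the 2-torus acting on $S_0$, and let $\xi$ generate the isotropy circle of $O$. Its Lie algebra is spanned by $R$ and $\xi$.

In case (A), put $J=\alpha(\xi)$, so that $dJ=-\xi\lrcorner\,d\alpha$. At a maximum point of $J$ on $S_0$ we have $\xi=cR$, with $c=\max J$. Put $\xi'=\xi-cR$.

In case (B), the function $dt(\xi)$ is constant and vanishes on $O$. So $\xi$ generates a symplectic circle action on a closed connected 4-manifold, namely a component of $S_0\cap\{t=0\}$ which meets $O$. This action has a fixed point, hence it is Hamiltonian by McDuff's theorem \cite{McDuff1}. Take a maximum point of its momentum map $J$, and put $\xi'=\xi$.

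In both cases the $T$-orbit of the maximum point is a closed trajectory $O'$, and $\xi'$ generates its isotropy circle. The linearization of $\xi'$ on the 4-dimensional transversal to $O'$ in $S_0$ is nonzero, because $T$ acts effectively. Its quadratic Hamiltonian is the quadratic part of $J$, which is semidefinite. Since $\xi'$ preserves $F$, this quadratic form is a linear combination of the block functions of $O'$ in $S$. Every nonzero combination of the two functions of a focus-focus block is indefinite. So $O'$ has no focus-focus block in $S$, whereas $O$ has one. The number of focus-focus blocks which vanish on $S$ is the same at $O$ and at $O'$.
\end{proof}

\subsection{The rigidity theorem}

\begin{thm}[Few closed trajectories imply a torus action]\label{thm:main}
Let $R$ be a Reeb field, or the suspension of a symplectomorphism, on a closed connected manifold $Y$. Assume that $R$ is analytic and integrable with nondegenerate singularities. If $R$ has at least one and at most countably many closed trajectories, then its flow is a dense one-parameter subgroup of an analytic torus action on $Y$.
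\end{thm}

\begin{proof}
Choose a closed trajectory $O$ with the least number of focus-focus blocks. By Propositions \ref{prop:hyp} and \ref{prop:move}, all its blocks are elliptic. So $K=K(q_1,\dots,q_{n-1})$ in \eqref{eq:K}.

Let $E\subset\{1,\dots,n-1\}$ be nonempty. The points with $q_i>0$ for $i\in E$, and $q_i=0$ otherwise, lie on tori of dimension $|E|+1\ge2$. The frequency of such a torus is proportional to $(1,(\partial K/\partial q_i)_{i\in E})$. Hence the gradient of $K|_{\bbR^E}$ takes no rational value in the open orthant, and its Hessian determinant vanishes identically.

Suppose that $K$ is not affine. Choose $E$ minimal such that $K|_{\bbR^E}$ is not affine, and let $K_1$ be this restriction minus its 1-jet at the origin. By minimality, $K_1$ vanishes on the coordinate hyperplanes of $\bbR^E$. So each of its monomials $q^a$ has all $a_i\geq1$ and $|a|\ge2$. Choose rationally independent weights $w_i>0$, and let $c\,q^a$ be the monomial of $K_1$ of least weight. As $\tau\to0$, the functions $\tau^{-\langle w,a\rangle}K_1((\tau^{w_i}q_i)_{i \in E})$ converge to $c\,q^a$ together with their derivatives. Their Hessian determinants vanish. But
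\begin{equation}
\det\Hess(q^a)=(-1)^{|E|}(1-|a|)\,(q^a)^{|E|}\prod_{i\in E}\frac{a_i}{q_i^2}\neq0,
\end{equation}
a contradiction.

Thus $K$ is affine, and the direction of the frequency is constant on the Liouville tori of $M$ near $O$. It remains to apply Proposition \ref{prop:basic}, and Theorem \ref{thm:global} with $S=M$.
\end{proof}

\subsection{Counting periodic orbits}

Write $b_j$ for the real Betti numbers.

\begin{cor}[Reeb flows]\label{cor:Reeb}
Let a Reeb flow on $Y^{2n-1}$ be analytic and integrable with nondegenerate singularities. If it has a closed trajectory, then it has either uncountably many or exactly
\begin{equation}\label{eq:count}
\sum_{k=0}^{n-1}\sum_{j=0}^{2k}(-1)^jb_j(Y)
\end{equation}
of them. In particular, within this class of flows: \\
i) A star-shaped hypersurface in $\bbR^{2n}$ has exactly $n$ or uncountably many closed characteristics. \\
ii) A Finsler metric on $S^n$ has exactly $2\lfloor(n+1)/2\rfloor$ or uncountably many oriented prime closed geodesics. \\
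iii) A reversible Finsler metric on a closed manifold of dimension at least 2 has uncountably many prime closed geodesics.
\end{cor}

\begin{proof}
Assume that the closed trajectories are countably many. By Theorem \ref{thm:main}, the flow is dense in a torus $T$ which preserves $\alpha$, so $\alpha$ is K-contact. The closed trajectories fill a closed submanifold, hence there are finitely many. We use the following results of Goertsches, Nozawa and T\"oben \cite{GNT}. In this situation the basic cohomology $H_B^*$ of the flow vanishes in odd degrees, and its dimension is the number of closed trajectories. Moreover, for generic $\xi$ in the Lie algebra of $T$, the function $\alpha(\xi)$ is a Morse--Bott function which is perfect for $H_B^*$, and whose critical circles are the closed trajectories.

The Gysin sequence splits into the exact sequences
\begin{equation}
0\to H^{2k-1}(Y)\to H_B^{2k-2}\to H_B^{2k}\to H^{2k}(Y)\to0,
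\end{equation}
which give \eqref{eq:count}. In i), a closed trajectory exists by Rabinowitz's theorem \cite{Rabinowitz}. In ii) and iii), one exists by the Lyusternik--Fet theorem. The unit cotangent bundle of $S^n$ has the real cohomology of $S^{2n-1}$ for even $n$, and of $S^{n-1}\times S^n$ for odd $n$. So i) and ii) follow from \eqref{eq:count}.

For iii), the fiberwise antipodal map $\iota$ reverses both $\alpha$ and $R$. It therefore conjugates every element of $T$ to its inverse, and preserves $\alpha(\xi)$. By perfection, the maximum of $\alpha(\xi)$ is attained on a single closed trajectory. The map $\iota$ sends this circle to itself and reverses its orientation, so it has a fixed point. This is impossible.
\end{proof}

The number in ii) is the one found in Katok's examples \cite{Katok}.

\begin{cor}[Hamiltonian diffeomorphisms]\label{cor:maps}
Let $\varphi$ be an analytic Hamiltonian diffeomorphism of a closed connected symplectic manifold $N$, integrable with nondegenerate singularities. If $\varphi$ has at most countably many periodic points, then: \\
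i) Some power of $\varphi$ belongs to a Hamiltonian torus action with isolated fixed points. \\
ii) The map $\varphi$ has exactly $\sum_jb_j(N)$ periodic points. \\
iii) The manifold $N$ is symplectically uniruled. In particular it has a nonzero genus zero Gromov--Witten invariant.
\end{cor}

\begin{proof}
The map $\varphi$ has a fixed point by \cite{FO}, so Theorem \ref{thm:main} applies to its suspension. The subgroup $G$ of the torus which preserves $N=\{t=0\}$ is the closure of the group generated by $\varphi$. It is a compact abelian Lie group, so a power of $\varphi$ lies in its identity component $G^0$. The group of Hamiltonian diffeomorphisms is $C^1$-closed in the identity component of the symplectomorphism group, by Ono's theorem \cite{Ono}. Hence $G^0$ consists of Hamiltonian diffeomorphisms, and its action is Hamiltonian.

A point is periodic for $\varphi$ if and only if its $G$-orbit is finite, that is, if and only if it is fixed by $G^0$. The fixed set of $G^0$ is a countable closed submanifold, so it is finite. This proves i). A generic component of the momentum map is a Morse function with even indices, whose critical points are these fixed points, which gives ii). Finally, $G^0$ is nontrivial, and a closed symplectic manifold with a nontrivial Hamiltonian circle action is uniruled \cite{McDuff2}.
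\end{proof}

\subsection{Final remarks}

Three questions are left unanswered here. The first is whether the existence of a closed trajectory can be dropped from the assumptions in the contact case, which is the Weinstein conjecture for our class of flows. The second concerns degenerate singularities, for which we have no substitute for the estimates \eqref{eq:estimates}. The third is whether Theorem \ref{thm:main} holds for $C^\infty$ integrable systems. Theorem \ref{thm:global} does not hold for them, since a smooth function of the actions can be linear on an open set without being linear.

\end{document}
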